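\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\intercal}}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{4-Rank Distribution of Picard Groups of Hyperelliptic Curves
via Rank-One Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

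\begin{document}
\maketitle

\begin{abstract}
Gorokhovsky and Liu found the limit law, as the genus $g$ grows, of the 4-rank
of the Picard group of a random hyperelliptic curve over a fixed finite field of
odd order. We give a short proof of their theorem. The main observation is that
adding a suitable random symmetric matrix of rank one preserves the law of a
model R\'edei matrix, and that the resulting detailed balance equations force
the corank distribution. The argument allows arbitrary local conditions at
finitely many points. It also improves the error term from
$O(1/\log\log\log g)$ to $O(g^{-1/7})$ in total variation.
\end{abstract}

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict the distribution of the
odd part of the class group of a quadratic field. At the prime 2, genus theory
dictates the 2-rank, so the first invariant that can be expected to have a limit
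law is the 4-rank. For a finite abelian group $A$ this is
\[
\rk_4 A\coloneqq\dim_{\F_2}2A[4]=\dim_{\F_2}(A[2]\cap 2A).
\]
R\'edei \cite{Redei} expressed the 4-rank of the narrow class group through a
matrix of quadratic symbols. Gerth \cite{Gerth} found its distribution among
fields with a given number of ramified primes, and Fouvry and Kl\"uners
\cite{FK} found it among fields ordered by discriminant.

This paper concerns the analogue for Picard groups of hyperelliptic curves,
proved by Gorokhovsky and Liu \cite{GL}. Let $\mu_{CL}$ and $\mu_S$ be the limit
laws of the corank of a large uniform square matrix and of a large uniform
symmetric matrix over $\F_2$. Throughout, $q$ is an odd prime power and
\[
\mu\coloneqq
\begin{cases}
\mu_S&\text{if }q\equiv1\pmod 4,\\
\mu_{CL}&\text{if }q\equiv3\pmod 4.
\end{cases}
\]
We state two special cases of our main result, Theorem~\ref{thm:main}.

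\begin{theorem}\label{thm:local}
Let $S,S',S''$ be disjoint finite sets of closed points of $\PP^1_{\F_q}$. For
large $g$, choose $X\to\PP^1_{\F_q}$ uniformly among the hyperelliptic curves of
genus $g$ that ramify at $S$, split at $S'$ and are inert at $S''$. Then,
uniformly in $r\ge0$,
\[
\PP[\rk_4\Pic^0(X)(\F_q)=r]=\mu(r)+O_{q,S,S',S''}(g^{-1/7}).
\]
\end{theorem}

\begin{theorem}\label{thm:monic}
Let $X$ be the curve $y^2=f(x)$, with $f\in\F_q[x]$ a uniform monic squarefree
polynomial of degree $d$. Then, uniformly in $r\ge0$,
\[
\PP[\rk_4\Pic^0(X)(\F_q)=r]=\mu(r)+O_q(d^{-1/7}).
\]
\end{theorem}

The main theorem of \cite[\S4.5]{GL} gives these statements for fixed $r$ with
error $O(1/\log\log\log g)$. It also allows one to prescribe the local square
class of $f$ at one branch point of minimal odd degree. Theorem~\ref{thm:main}
allows this at any finite set of points, so it contains that theorem in full.

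We keep the overall plan of \cite{GL}: pass to a R\'edei matrix, fix the degrees
of the branch points, and show that the symbols involving points of large degree
equidistribute. The remaining symbols occupy a small corner of the matrix. In
\cite{GL} this corner is mixed away by the permutation argument of Smith
\cite[\S6]{Smith}. The degree conditions needed along the way are checked with
the theory of logarithmic combinatorial structures. The corank law then comes
from MacWilliams's enumeration when $q\equiv1\pmod4$, and from counts of
isotropic subspaces and M\"obius inversion when $q\equiv3\pmod4$. Here a single
switching argument gives both corank laws, whatever the corner is. Its error
term is a multiplicative function of $f$, which is easy to average. No result of
\cite{GL} is used.

Coranks of random R\'edei matrices have also been studied by exposing one row
and column at a time \cite{Gerth,KP}, and by moments \cite{Gor,XZ}. Koenig and
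Nguyen \cite{KN} use the first method for symmetric matrices with a non-uniform
corner, and Xu and Zhu \cite{XZ} allow borders of bounded width. Our switching
is an exchangeable pair in the sense of Stein \cite{Stein}. The closest
precedent I know is the work of Fulman and Goldstein \cite{FG}. They compare
corank laws through the recurrence \eqref{eq:ratio} below, starting from exact
formulas in finite dimension. They also recall the Markov chain obtained by
adding a random rank-one matrix to a uniform matrix. We derive the recurrence
from the switching itself, so no exact formula is needed.

\subsection{Outline of the argument}

The proof has three steps.
\begin{enumerate}
\item In Section~\ref{sec:redei}, Hasse's norm theorem identifies the 4-rank
with the corank of a bilinear form built from quadratic symbols.
\item In Section~\ref{sec:matrices}, we compare a random matrix $M$ with
$M+vv\tr$, where $v$ is a random vector supported away from the corner. The
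corank is exactly as likely to pass from $r$ to $r+1$ as from $r+1$ to $r$.
Computing both probabilities determines its law.
\item In Section~\ref{sec:symbols}, Weil's bound shows that this model applies
once the small prime factors of $f$ and the degrees of the others are fixed. We
then average the error over $f$.
\end{enumerate}

\subsection{Notation}

\begin{itemize}
\item We write $\dtv$ for total variation distance. The probability
distributions $\mu_S$ and $\mu_{CL}$ on $\Z_{\ge0}$ are given by (see \cite{FG})
\[
\mu_S(r)=\frac{\prod_{i\ge0}(1-2^{-2i-1})}{\prod_{i=1}^r(2^i-1)},\qquad
\mu_{CL}(r)=\frac{2^{-r^2}\prod_{i\ge1}(1-2^{-i})}{\prod_{i=1}^r(1-2^{-i})^2}.
\]

\item Matrices are over $\F_2$, the symbol $\perp$ refers to the dot product,
and $\one$ is the all-ones vector.

\item Put $K=\F_q(x)$, and let $K_p$ be its completion at a closed point $p$ of
$\PP^1$. As in \cite{GL}, hyperelliptic curves are counted as double covers of
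$\PP^1$ up to isomorphism over $\PP^1$. The smooth proper curve $X_f$ with
function field $K(\sqrt f)$ thus corresponds to the class of $f$ in
$K^\times/K^{\times2}$. Since $\F_q$ has trivial Brauer group, $\Pic^0(X)(\F_q)$
is both the group of degree 0 divisor classes of $X$ and the Frobenius-fixed
part of $\Pic^0(X)(\overline{\F}_q)$.

\item A \emph{prime} is a monic irreducible polynomial in $\F_q[x]$. The number
of primes of degree $e$ lies between $q^e/2e$ and $q^e/e$.

\item Quadratic symbols in square brackets take values in $\F_2$, with $0$ for
squares. We write $[b]$ for the symbol of $b\in\F_q^\times$ and $[h/P]$ for that
of $h$ modulo a prime $P\nmid h$. Put $\varepsilon=(q-1)/2\bmod2$. For distinct
primes $P,Q$ we have \cite[Chapter 3]{Rosen}
\[
[b/P]=[b]\deg P,\qquad [P/Q]+[Q/P]=\varepsilon\deg P\deg Q.
\]

\item The Hilbert symbol $(h,f)_p\in\F_2$ is the quadratic symbol of the residue
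of $(-1)^{v_p(h)v_p(f)}h^{v_p(f)}f^{-v_p(h)}$ at $p$. It is bilinear. Hilbert
reciprocity says that $\sum_p(h,f)_p=0$. Hasse's norm theorem says that
$h\in K^\times$ is a norm from $K(\sqrt f)$ if and only if $(h,f)_p=0$ for every
$p$. See \cite[\S\S63, 65, 71]{OMeara}.
\end{itemize}

\section{The R\'edei Matrix of a Hyperelliptic Curve}\label{sec:redei}

This section is classical genus theory, written for Picard groups; compare
\cite{Cor}, \cite[\S3]{Stokvis} and \cite[\S2]{GL}. Let $f=aP_1\cdots P_n$, with
$a\in\F_q^\times$ and distinct primes $P_i$, \emph{at least one of which has odd
degree}. Let $\pi\colon X_f\to\PP^1$ be the double cover, $\sigma$ its
involution, and $J=\Pic^0(X_f)(\F_q)$. If $\deg D=0$ then
$D+\sigma D=\pi^*\pi_*D$ is principal, so $\sigma$ acts on $J$ as $-1$.

\subsection{The subgroups $2J$ and $J[2]$}

\begin{lemma}\label{lem:doubles}
Let $D$ be a divisor of degree $0$ on $X_f$, and write $\pi_*D=\dv h$. The class
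of $D$ lies in $2J$ if and only if $bh$ is a norm from $K(\sqrt f)$ for some
$b\in\F_q^\times$.
\end{lemma}

\begin{proof}
Suppose $D=2D'+\dv\varphi$ with $\deg D'=0$, and write $\pi_*D'=\dv\psi$ with
$\psi\in K^\times$. Then $h$ has the same divisor as the norm of $\psi\varphi$.

Conversely, if $bh$ is the norm of $\varphi$, then $\pi_*(D-\dv\varphi)=0$. A
divisor with zero pushforward is supported over split points, with opposite
coefficients at the two points of each fiber. Hence
$D-\dv\varphi=D'-\sigma D'$ for some divisor $D'$, to which we may add any
$\sigma$-invariant divisor. There is an invariant divisor of degree 2, namely
$\pi^*\infty$, and one of odd degree, namely a suitable ramification point. So
we can arrange that $\deg D'=0$, and then $D\sim2D'$.
\end{proof}

Define
\[
\delta=(\deg P_i\bmod2)_i\in\F_2^n,\qquad H=\delta^\perp,\qquad
V=\text{the image of $H$ in }\F_2^n/\langle\one\rangle.
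\]
Thus $\dim V\ge n-2$. For $z\in H$, the polynomial $h_z=\prod_{z_i=1}P_i$ has
even degree. So $D_z=\frac12\pi^*\dv h_z$ is a divisor of degree 0 on $X_f$, and
$\pi_*D_z=\dv h_z$.

\begin{lemma}\label{lem:torsion}
The map $z\mapsto D_z$ induces an isomorphism $V\cong J[2]$.
\end{lemma}

\begin{proof}
First work over $\overline{\F}_q$. Let $B$ be the set of $2g+2$ branch points,
where $g$ is the genus. For $A\subseteq B$ of even size, put
$h_A=\prod_{b\in A\setminus\{\infty\}}(x-b)$ and $D_A=\frac12\pi^*\dv h_A$. This
gives a homomorphism from the even subsets of $B$, under symmetric difference,
to the 2-torsion of the Jacobian. The divisor $D_A$ is principal exactly when
$h_A$ is a square in $\overline{\F}_q(x,\sqrt f)$, that is, when $A=\varnothing$
or $A=B$. The image therefore has order $2^{2g}$ and is the whole 2-torsion.

The class of $D_A$ is rational if and only if Frobenius maps $A$ to $A$ or to
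$B\setminus A$. In the second case every Frobenius orbit in $B$ would have even
length, contrary to our hypothesis. Passing to the complement if necessary, we
may assume $\infty\notin A$. So the rational classes are those of the $D_z$ with
$z\in H$, and $D_z$ is principal exactly when $z\in H\cap\langle\one\rangle$.
\end{proof}

\subsection{The matrix and its symmetry}

The \emph{R\'edei matrix} $R$ has entries $R_{ij}=(P_j,f)_{P_i}$. Explicitly,
\[
R_{ij}=[P_j/P_i]\quad(i\ne j),\qquad R_{ii}=[-a]\delta_i+\sum_{j\ne i}R_{ij}.
\]
Together with quadratic reciprocity, this gives
\begin{equation}\label{eq:symmetry}
R\one=[-a]\delta,\qquad R+R\tr=\varepsilon(\delta\delta\tr+\diag\delta).
\end{equation}
For any matrix $R$ satisfying \eqref{eq:symmetry}, both $R\one$ and $R\tr\one$
lie in $\langle\delta\rangle=H^\perp$. The form $w\tr Rz$ on $H$ therefore
descends to a bilinear form $R_V$ on $V$. Moreover, $R_V+R_V\tr$ is induced by
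the restriction of $\varepsilon\diag\delta$ to $H$. Restriction to a hyperplane
lowers the rank of a form by at most 2. So if $n'$ is the number of $P_i$ of odd
degree, then
\begin{equation}\label{eq:defect}
R_V+R_V\tr\quad
\begin{cases}
\text{is zero}&\text{if }q\equiv1\pmod4,\\
\text{has rank at least }n'-2&\text{if }q\equiv3\pmod4.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:redei}
We have $\rk_4J=\cork R_V$.
\end{proposition}

\begin{proof}
Let $z\in H$ and $b\in\F_q^\times$. The symbols $(bh_z,f)_{P_i}$ form the vector
$Rz+[b]\delta$. The symbols at all other finite points vanish, and the symbol at
$\infty$ is the sum of the finite ones. By Hasse's theorem and
Lemma~\ref{lem:doubles}, the class of $D_z$ lies in $2J$ if and only if
$Rz\in\langle\delta\rangle=H^\perp$. Thus Lemma~\ref{lem:torsion} identifies
$J[2]\cap2J$ with the right kernel of $R_V$.
\end{proof}

\section{Random $C$-Symmetric Matrices with an Arbitrary Corner}
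\label{sec:matrices}

Let $C$ be an alternating $N\times N$ matrix of rank $c$. Following \cite{GL},
call $M$ \emph{$C$-symmetric} if $M+M\tr=C$. Fix $0\le m\le N$, and let
$\mathcal Z$ be the additive group of symmetric $N\times N$ matrices whose
upper-left $m\times m$ corner is zero. Implied constants in this section are
absolute.

\begin{theorem}\label{thm:matrix}
Let $M$ be a random $C$-symmetric matrix such that $M+Z$ has the same law as $M$
for every $Z\in\mathcal Z$.
\begin{enumerate}[label=(\alph*)]
\item If $C=0$, then $\dtv(\cork M,\mu_S)=O(2^{2m-N})$.
\item For any $C$, we have $\dtv(\cork M,\mu_{CL})=O(2^{m-c/2})$.
\end{enumerate}
\end{theorem}

After conditioning on the corner, we may assume that $M$ is uniform on a coset
of $\mathcal Z$. To treat the cases together, put
\[
(\kappa,\mu_*,\eta)=
\begin{cases}
(1,\ \mu_S,\ 2^{2m-N})&\text{in case (a)},\\
(2,\ \mu_{CL},\ 2^{m-c/2})&\text{in case (b)}.
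\end{cases}
\]
We may assume $\eta\le1$. All we need to know about the probability distribution
$\mu_*$ is that
\begin{equation}\label{eq:ratio}
\mu_*(r+1)=\rho_r\,\mu_*(r),\qquad\text{where }
\rho_r=\frac{2^{-\kappa r-1}}{(1-2^{-r-1})^\kappa}.
\end{equation}

\subsection{Kernels in general position}

Let $U$ be the span of the first $m$ basis vectors, and put $W=\ker M$ and
$W'=\ker M\tr$. Let $\gamma\in\F_2^N$ be the vector of diagonal entries of $M$.
In case (a), call $M$ \emph{generic} if $U\cap W=0$ and $\gamma\notin MU$. In
case (b), call $M$ \emph{generic} if the sum $U+W+W'$ is direct.

\begin{lemma}\label{lem:generic}
The probability that $M$ is not generic is at most $3\eta$.
\end{lemma}

\begin{proof}
For nonzero $u\in U$, the last $N-m$ coordinates of $Mu$ are uniform, and the
same holds for $M\tr u$. So $U\cap W=U\cap W'=0$ outside an event of probability
at most $2\cdot2^{2m-N}\le2\eta$. This property depends only on the first $m$
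rows and columns. Condition on any value of these for which it holds. Then $MU$
and $M\tr U$ are fixed, and the lower-right block of $M$ is a fixed matrix plus
a uniform symmetric one.

In case (a), the last $N-m$ coordinates of $\gamma$ are uniform, so
$\PP[\gamma\in MU]\le2^m2^{m-N}=\eta$.

In case (b), suppose $w=u+w'$ with $(u,w,w')\in U\times W\times W'$ nonzero.
Then $w\notin U$, since otherwise $w$ and $w'$ would both lie in $U$ and so
would vanish. Also
\[
Cw=Mw+M\tr(u+w')=M\tr u.
\]
So $w$ lies in the fixed set $\{w\notin U:Cw\in M\tr U\}$, which has at most
$2^{m+N-c}$ elements. A uniform symmetric matrix sends a given nonzero vector to
a uniform vector, as one sees by changing basis. Hence each element of this set
lies in $W$ with probability at most $2^{m-N}$. The union bound gives
$2^{2m-c}=\eta^2\le\eta$.
\end{proof}

\subsection{The rank-one switch}

Let $v$ be uniform in $U^\perp$ and independent of $M$, and put $M'=M+vv\tr$.

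\begin{lemma}\label{lem:switch}
Conditional on a generic value of $M$ of corank $r$,
\[
\PP[\cork M'=r-1]=(1-2^{-r})^\kappa,\qquad
\PP[\cork M'=r+1]=2^{-\kappa r-1}+O(\eta).
\]
\end{lemma}

\begin{proof}
Separating the two values of $v\cdot z$, we find
\[
\ker M'=(W\cap v^\perp)\ \sqcup\ \{z:Mz=v,\ v\cdot z=1\}.
\]
The first set has dimension $r$ if $v\perp W$, and $r-1$ otherwise. The second
set, if nonempty, adds one to the dimension. The equation $Mz=v$ is solvable
exactly when $v\perp W'$. If it is solvable and $v\not\perp W$, a solution can
be adjusted by an element of $W$ so that $v\cdot z=1$. Therefore:
\begin{itemize}
\item the corank falls if and only if $v\not\perp W$ and $v\not\perp W'$;
\item the corank rises if and only if $v\perp W+W'$ and $v\cdot z=1$ for one,
and hence every, solution of $Mz=v$.
\end{itemize}
By genericity, $v$ restricts to a uniform linear functional on $W+W'$. We have
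$W=W'$ in case (a) and $W\cap W'=0$ in case (b). This proves the first formula
and shows that $\PP[v\perp W+W']=2^{-\kappa r}$.

The matrix $M$ maps the subspace $Y=\{z:Mz\perp U+W\}$ onto $(U+W+W')^\perp$.
Conditional on $v\perp W+W'$, we may therefore take $v=Mz$ with $z$ uniform in
$Y$. The corank thus rises with probability $2^{-\kappa r-1}(1-\beta)$, where
\[
\beta=\E_{z\in Y}(-1)^{\phi(z)},\qquad\phi(z)=z\tr Mz.
\]
In case (a) we have $Y=(MU)^\perp$ and $\phi(z)=\gamma\cdot z$. Since
$\gamma\notin MU$, this gives $\beta=0$. In case (b) we use
$\phi(z+w)+\phi(z)=\phi(w)+z\tr Cw$ to get
\[
\beta^2=\E_{w\in Y}\Bigl[(-1)^{\phi(w)}\,\E_{z\in Y}(-1)^{z\tr Cw}\Bigr]
\le\PP_{w\in Y}[Cw\in Y^\perp]
\le\frac{2^{N-c}|Y^\perp|}{|Y|}=2^{-c}|Y^\perp|^2.
\]
As $Y$ has codimension at most $m+r$, we obtain $|\beta|\le2^r\eta$, and the
second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
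For each $v\in U^\perp$ we have $vv\tr\in\mathcal Z$, so adding $vv\tr$ is an
involution that preserves the law of $M$. Hence $(M,M')$ and $(M',M)$ have the
same law. In particular,
\[
\PP[\cork M=r+1,\ \cork M'=r]=\PP[\cork M=r,\ \cork M'=r+1].
\]
Put $p_r=\PP[\cork M=r]$ and $b_r=\PP[\cork M=r,\ M\text{ is not generic}]$. By
Lemma~\ref{lem:switch}, the identity reads
\[
(1-2^{-r-1})^\kappa p_{r+1}=2^{-\kappa r-1}p_r+O(\eta p_r+b_r+b_{r+1}).
\]
The coefficient on the left is at least $1/4$, and $\sum_rb_r\le3\eta$ by
Lemma~\ref{lem:generic}. So $p_{r+1}=\rho_rp_r+\xi_r$ with
$\sum_r|\xi_r|=O(\eta)$.

Let $\lambda=p_0/\mu_*(0)$ and $\Delta_r=p_r-\lambda\mu_*(r)$. Then
$\Delta_0=0$, and $\Delta_{r+1}=\rho_r\Delta_r+\xi_r$ by \eqref{eq:ratio}. Since
$\rho_r\le1/3$ for $r\ge1$, the finite quantity $\sum_r|\Delta_r|$ satisfies
\[
\sum_r|\Delta_r|\le\frac13\sum_r|\Delta_r|+O(\eta),
\]
so it is $O(\eta)$. Finally $1-\lambda=\sum_r\Delta_r$, and therefore
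$\sum_r|p_r-\mu_*(r)|\le2\sum_r|\Delta_r|=O(\eta)$.
\end{proof}

\section{Equidistribution of Quadratic Symbols}\label{sec:symbols}

Fix $a\in\F_q^\times$ and a set $\Sigma$ of $s$ primes. For each $Q\in\Sigma$,
fix $\nu_Q\in\{0,1\}$ and $\omega_Q\in\F_2$. Let $\mathcal F_d$ be the set of
squarefree polynomials $f$ of degree $d$ with leading coefficient $a$ and with
$v_Q(f)=\nu_Q$ for all $Q\in\Sigma$. Let $E$ be the event that
\[
[fQ^{-\nu_Q}/Q]=\omega_Q\qquad\text{for all }Q\in\Sigma.
\]
The four values of $(\nu_Q,\omega_Q)$ correspond to the four classes of
$K_Q^\times/K_Q^{\times2}$. Implied constants may now depend on $q$ and
$\Sigma$.

Call a prime \emph{small} if its degree is at most $T\coloneqq8\log_qd$, and
\emph{large} otherwise. We assume $d$ is sufficiently large. In particular, the
primes of $\Sigma$ are small and have total degree at most $d$. For
$f\in\mathcal F_d$, let $n$ be the number of prime factors, $m$ the number of
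small ones, and $n'$ the number of those of odd degree.

Partition $\mathcal F_d$ into \emph{subfamilies} by fixing the small prime
factors $P_1,\dots,P_m$ and the degrees $d_{m+1}\le\dots\le d_n$ of the large
ones. To sample from a subfamily, choose $P_{m+1},\dots,P_n$ in turn, each
uniformly among the unused primes of its degree. All ordered tuples are equally
likely and each $f$ arises from equally many, so the resulting $f$ is uniform.

\subsection{Symbols involving large primes}

We use the following standard consequence of Weil's Riemann hypothesis for
curves (see \cite[Chapter 4]{Rosen}). If $G$ is monic, squarefree and
nonconstant, then the Jacobi symbol modulo $G$ satisfies
\begin{equation}\label{eq:weil}
\sum_{\substack{P\text{ prime}\\ \deg P=e}}\left(\frac PG\right)
=O\left(\frac{q^{e/2}\deg G}{e}\right),
\end{equation}
with an absolute implied constant. In a given subfamily, consider the table
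\[
\Lambda=\bigl([P_i/Q]\ :\ m<i\le n,\ \
Q\in\Sigma\cup\{P_1,\dots,P_{i-1}\}\bigr).
\]
A prime $Q\in\Sigma$ that divides $f$ contributes only one entry to each row
$i$.

\begin{lemma}\label{lem:table}
The table $\Lambda$ is within $O(2^nd^{-2})$, in total variation, of a table of
independent uniform elements of $\F_2$.
\end{lemma}

\begin{proof}
Fix $i>m$, condition on $P_{m+1},\dots,P_{i-1}$, and put $e=d_i$, so that
$q^e>d^8$. The set $\mathcal Q=\Sigma\cup\{P_1,\dots,P_{i-1}\}$ has total degree
at most $2d$. It thus contains at most $2d/e$ primes of degree $e$, which leaves
at least $q^e/4e$ choices for $P_i$. If $G$ is the product of a nonempty subset
of $\mathcal Q$, then \eqref{eq:weil} gives
\[
\E\left(\frac{P_i}{G}\right)=O(dq^{-e/2})=O(d^{-3}).
\]
These expectations are the nontrivial Fourier coefficients of the law of row
$i$. By Fourier inversion, each value of that row has probability
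$2^{-|\mathcal Q|}+O(d^{-3})$. So the row is conditionally within
$O(2^{n+s}d^{-3})$ of uniform. Summing over the at most $d$ rows proves the
lemma.
\end{proof}

\subsection{The 4-rank in subfamilies}

Write $r(f)=\rk_4\Pic^0(X_f)(\F_q)$.

\begin{proposition}\label{prop:subfamily}
For $f$ uniform in a subfamily, and uniformly in $I\subseteq\Z_{\ge0}$,
\[
\PP[E\text{ and }r(f)\in I]=2^{-s}\mu(I)+O\bigl(2^{m-n'/2}+2^nd^{-2}\bigr).
\]
\end{proposition}

\begin{proof}
The claim is trivial unless $n'>2m$, so assume this. Then $f$ has a large prime
factor and a prime factor of odd degree. In particular, $r(f)=\cork R_V$ by
Proposition~\ref{prop:redei}.

Both $R$ and $E$ are determined by $\Lambda$. Indeed, for $j<i$ the entry
$R_{ji}=[P_i/P_j]$ is constant if $i\le m$ and is an entry of $\Lambda$ if
$i>m$. The rest of $R$ is determined by \eqref{eq:symmetry}. The event $E$
prescribes the sum $\sum_{i>m}[P_i/Q]$ for each $Q\in\Sigma$. These rules define
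$R$, $R_V$ and $E$ for an arbitrary table. By Lemma~\ref{lem:table}, at a cost
of $O(2^nd^{-2})$ we may take $\Lambda$ to be uniform. Then $\PP[E]=2^{-s}$,
because the $s$ sums involve disjoint nonempty sets of entries.

Let $Z$ be a symmetric $n\times n$ matrix with $Z\one=0$ and with zero
upper-left $m\times m$ corner. Add $Z_{ji}$ to the entry $[P_i/P_j]$ of
$\Lambda$ for all $i>m$ and $j<i$. This permutes the tables and replaces $R$ by
$R+Z$. It also preserves $E$, since $\sum_{i>m}Z_{ji}=0$ for $j\le m$. So,
conditional on $E$, the matrices $R$ and $R+Z$ have the same law.

Let $U_0\subseteq\F_2^n/\langle\one\rangle$ be spanned by the images of the
first $m$ basis vectors, and let $U=U_0\cap V$. Choose a linear projection of
$\F_2^n/\langle\one\rangle$ onto $V$ that kills a complement of $U$ in $U_0$.
Pulling back along it shows that every symmetric form on $V$ vanishing on
$U\times U$ is induced by some $Z$ as above.

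Conditional on $E$, Theorem~\ref{thm:matrix} therefore applies to $R_V$, written
in a basis of $V$ that begins with a basis of $U$. The corner has size
$\dim U\le m$, and $\dim V\ge n'-2$. By \eqref{eq:defect}, the distance from
$\mu$ is $O(2^{2m-n'})$ if $q\equiv1\pmod4$ and $O(2^{m-n'/2})$ if
$q\equiv3\pmod4$. Since $n'>2m$, the second bound holds in both cases.
\end{proof}

\subsection{Averaging over branch degrees}

The next lemma is the polynomial version of a standard bound for nonnegative
multiplicative functions \cite[Chapter 0]{HT}.

\begin{lemma}\label{lem:mean}
Let $w_1,w_2,\dots\in[0,2]$, and put $w(h)=\prod_{P\mid h}w_{\deg P}$. For $f$
uniform in $\mathcal F_d$,
\[
\E[w(f)]=O\Bigl(\exp\sum_{e\le d}\frac{w_e-1}{e}\Bigr),
\]
with an implied constant independent of the $w_e$.
\end{lemma}

\begin{proof}
The Euler product for squarefree polynomials gives
\[
\sum_{d\ge0}|\mathcal F_d|\,t^d
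=\frac{1-qt^2}{1-qt}\prod_{Q\in\Sigma}\frac{t^{\nu_Q\deg Q}}{1+t^{\deg Q}}.
\]
The only pole in $|t|<1$ is a simple one at $1/q$, so $|\mathcal F_d|/q^d$ tends
to a positive limit. Now let $h,h'$ range over monic squarefree polynomials.
Using $\deg h=\sum_{P\mid h}\deg P$ and writing $h=Ph'$, we get
\begin{align*}
d\sum_{\deg h=d}w(h)
&\le\sum_{\deg h'<d}w(h')\sum_{\deg P=d-\deg h'}2\deg P
\ \le\ 2q^d\sum_{\deg h'<d}\frac{w(h')}{q^{\deg h'}}\\
&\le2q^d\prod_{\deg P\le d}\Bigl(1+\frac{w(P)}{q^{\deg P}}\Bigr)
\ \le\ 2q^d\exp\sum_{e\le d}\frac{w_e}{e}.
\end{align*}
Divide by $d\,|\mathcal F_d|$ and use $\sum_{e\le d}1/e=\log d+O(1)$.
\end{proof}

\begin{corollary}\label{cor:average}
For $f$ uniform in $\mathcal F_d$, and uniformly in $I\subseteq\Z_{\ge0}$,
\[
\PP[E\text{ and }r(f)\in I]=2^{-s}\mu(I)+O(d^{-1/7}).
\]
\end{corollary}

\begin{proof}
We average the error in Proposition~\ref{prop:subfamily}. Lemma~\ref{lem:mean}
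with all $w_e=2$ gives $\E[2^nd^{-2}]=O(d^{-1})$. The function $2^{m-n'/2}$
corresponds to the weights $w_e=2^{1_{e\le T}-\frac12 1_{e\text{ odd}}}$, which
satisfy
\[
w_e-1\le1_{e\le T}-(1-2^{-1/2})\,1_{e\text{ odd}}.
\]
Hence $\E[2^{m-n'/2}]=O(Td^{-\theta})$, where
$\theta=(1-2^{-1/2})/2=0.146\ldots>1/7$. Since $T=O(\log d)$, the result
follows.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Fix an odd prime power $q$ and a finite set $\mathcal S$ of closed points of
$\PP^1_{\F_q}$. For each $p\in\mathcal S$, fix a nonempty set
$\Omega_p\subseteq K_p^\times/K_p^{\times2}$. For all large $g$ there are
hyperelliptic curves $X_f$ of genus $g$ such that the class of $f$ lies in
$\Omega_p$ for every $p\in\mathcal S$. If $X$ is uniform among them, then
\[
\sum_{r\ge0}\bigl|\PP[\dim_{\F_2}2\Pic^0(X)(\F_q)[4]=r]-\mu(r)\bigr|
=O_{q,\mathcal S}(g^{-1/7}).
\]
\end{theorem}

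The cover ramifies at $p$ when $f$ lies in one of the two classes of odd
valuation. It splits when the class of $f$ is trivial, and is inert when the
class is that of a nonsquare unit. This gives Theorem~\ref{thm:local}. The
additional condition in the main theorem of \cite{GL}, written there as
$c_t(X\to\PP^1,p_0)=1$ for a uniformizer $t$ at a branch point $p_0$, is the
case $\Omega_{p_0}=\{t\}$. Theorem~\ref{thm:monic} is the case
$\mathcal S=\{\infty\}$, with $\Omega_\infty=\{1\}$ for even $d$ and
$\Omega_\infty=\{x\}$ for odd $d$.

\begin{proof}
We may assume $\infty\in\mathcal S$, allowing all four classes there if
necessary. The asserted bound is preserved under mixtures of distributions, so
we may also assume that each $\Omega_p$ is a single class.

Fix a nonsquare $a_0\in\F_q^\times$. Every hyperelliptic curve of genus $g$ is
$X_f$ for a unique squarefree polynomial $f$ with degree $d\in\{2g+1,2g+2\}$ and
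leading coefficient $a\in\{1,a_0\}$. The class of $f$ at $\infty$ is that of
$ax^d$, so the condition at $\infty$ amounts to fixing $a$ and $d$. With
$\Sigma=\mathcal S\setminus\{\infty\}$ and the appropriate $(\nu_Q,\omega_Q)$,
our family is then the set of $f\in\mathcal F_d$ satisfying $E$.

Corollary~\ref{cor:average} with $I=\Z_{\ge0}$ gives
$\PP[E]=2^{-s}+O(d^{-1/7})$, which is bounded away from zero for large $d$.
Dividing the estimate for general $I$ by this one yields
\[
\PP[r(f)\in I\mid E]=\mu(I)+O(d^{-1/7})
\]
uniformly in $I$, which is the required total variation bound.
\end{proof}

\end{document}
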